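\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\side}{\mathrm{side}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\runin}[1]{\smallskip\noindent\emph{#1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Euclidean Steiner Spanners:\\ Light, Sparse, and with Few Steiner Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Steiner points make Euclidean $(1+\eps)$-spanners lighter and sparser. Bhore and T\'oth (2022) proved that every set of $n$ points in the plane has a Steiner $(1+\eps)$-spanner of optimal lightness $O(\eps^{-1})$, and asked how many Steiner points and edges this requires. We show that $n$ Steiner points and $O(n\eps^{-1/2})$ edges suffice. Both bounds are optimal up to constant factors.

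More generally, we determine what can be achieved with at most $n/k$ Steiner points, for every constant dimension $d\geq 2$ and every $1\leq k\leq \eps^{(1-d)/2}$. The optimal sparsity is $\Theta(k\eps^{(1-d)/2})$. The optimal lightness is $\Theta(k^2\eps^{-1})$ for $d=2$ and $\Theta(k\eps^{-(d+1)/2})$ for $d\geq 3$. One spanner attains both bounds.

When the number of Steiner points is not restricted, our construction works for \emph{every norm} on $\R^d$. It gives lightness $O(\eps^{-d/2})$ and sparsity $O(\eps^{(1-d)/2})$, with constants independent of the norm.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{Steiner $(1+\eps)$-spanner} for a set $S$ of $n$ points in $\R^d$ is a straight-line graph whose vertex set contains $S$, and in which any two points of $S$ are joined by a path of length at most $1+\eps$ times their distance. The points of $S$ are \emph{terminals}, and the other vertices are \emph{Steiner points}. The \emph{lightness} of the spanner is its weight divided by that of a minimum spanning tree (MST) of $S$. Its \emph{sparsity} is its number of edges divided by $n$. The dimension $d\geq2$ is constant, and all hidden constants depend only on $d$.

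\paragraph{Sparsity and lightness.}
Without Steiner points, the classical constructions have sparsity $O(\eps^{1-d})$ and lightness $\eps^{-O(d)}$; see~\cite{NS07}. Le and Solomon~\cite{LS19} proved that this sparsity is optimal, and that the optimal lightness lies between $\Omega(\eps^{-d})$ and $O(\eps^{-d}\log\eps^{-1})$.

\paragraph{Euclidean Steiner spanners.}
Le and Solomon also showed that Steiner points reduce the sparsity to $O(\eps^{(1-d)/2})$, and the lightness to $\tilde O(\eps^{-(d+1)/2})$ for $d\geq3$~\cite{LS19,LS23}. Bhore and T\'oth~\cite{BT22} proved the lower bounds $\Omega(\eps^{(1-d)/2})$ for sparsity and $\Omega(\eps^{-d/2})$ for lightness. Their main theorem gives the matching lightness $O(\eps^{-1})$ in the plane, with no bound on the size of the spanner. They asked for the least number of Steiner points, and the least sparsity, compatible with this lightness. They also conjectured that their two lower bounds cannot be attained together.

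\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}
\hline
Steiner points & Sparsity & Lightness, $d=2$ & Lightness, $d\geq3$\\
\hline
none \cite{LS19} & $\Theta(\eps^{1-d})$ & $\tilde\Theta(\eps^{-2})$ & $\tilde\Theta(\eps^{-d})$\\
unrestricted \cite{BT22,LS19,LS23} & $\Theta(\eps^{(1-d)/2})$ & $\Theta(\eps^{-1})$ & $\Omega(\eps^{-d/2})$, $\tilde O(\eps^{-(d+1)/2})$\\
\hline
at most $n/k$ & $\Theta(k\eps^{(1-d)/2})$ & $\Theta(k^2\eps^{-1})$ & $\Theta(k\eps^{-(d+1)/2})$\\
unrestricted, any norm & $O(\eps^{(1-d)/2})$ & $O(\eps^{-1})$ & $O(\eps^{-d/2})$\\
\hline
\end{tabular}
\caption{Earlier bounds (top) and ours (bottom), for $1\leq k\leq\eps^{(1-d)/2}$. A tilde hides factors polylogarithmic in $1/\eps$. The upper bounds in the second row come from different constructions.}
\end{table}

\paragraph{Our contribution.}
Our main result controls the weight, the number of edges, and the number of Steiner points at once.

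\begin{theorem}\label{thm:main}
Let $\eps\in(0,1)$ and $k\geq1$. Every set of $n$ points in Euclidean $d$-space has a Steiner $(1+\eps)$-spanner with at most $n/k$ Steiner points and sparsity $O(k\eps^{(1-d)/2})$, whose lightness is $O(k^2\eps^{-1})$ if $d=2$ and $O(k\eps^{-(d+1)/2})$ if $d\geq3$.
\end{theorem}

For $d=2$ and $k=1$, this is a spanner of lightness $O(\eps^{-1})$ with at most $2n$ vertices and $O(n\eps^{-1/2})$ edges. The trade-off is tight up to $k=\eps^{(1-d)/2}$, where it meets the lower bounds for spanners without Steiner points.

\begin{theorem}\label{thm:lb}
Let $\eps>0$ be sufficiently small, let $1\leq k\leq\eps^{(1-d)/2}$, and let $n$ be at least a suitable constant times $(1+k)\eps^{(1-d)/2}$. There is a set of $n$ points in Euclidean $d$-space for which every Steiner $(1+\eps)$-spanner with at most $n/k$ Steiner points has sparsity $\Omega(k\eps^{(1-d)/2})$, and has lightness $\Omega(k^2\eps^{-1})$ if $d=2$ and $\Omega(k\eps^{-(d+1)/2})$ if $d\geq3$.

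For $d\geq3$ and $\eps^{1/4}\leq k\leq1$, the same holds with lightness $\Omega(k^2\eps^{-(d+1)/2})$.
\end{theorem}

This answers both questions of~\cite{BT22}. It also separates the plane from higher dimensions: for $d\geq3$, the exponent $(d+1)/2$ of Le and Solomon is optimal for spanners with $O(n)$ Steiner points. More Steiner points bring the exponent down to $d/2$, and they do so in every norm.

\begin{theorem}\label{thm:norm}
For every norm on $\R^d$ and every $\eps\in(0,1)$, every finite point set has a Steiner $(1+\eps)$-spanner of lightness $O(\eps^{-d/2})$ and sparsity $O(\eps^{(1-d)/2})$. All lengths are measured in the given norm, and the constants do not depend on it.
\end{theorem}

Thus the Euclidean norm is a worst case for both parameters, and the conjecture of~\cite{BT22} is false.

We follow~\cite{BT22} in treating narrow sets of directions separately. Each set is normalized by a linear map, as in~\cite{BKM26}. Our shallow-light trees (Section~\ref{sec:slt}) adapt those of Solomon~\cite{Sol15} and share vertical edges as in~\cite{BT22}; see~\cite{FKT26} for another extension to $\R^d$. In place of the planar window partition, we decompose shortest paths by a stopping rule in the style of Jones~\cite{Jon90} and David and Semmes~\cite{DS93} (Section~\ref{sec:dir}). The resulting paths rarely branch. This lets all directions share a few portals, similar to those of Arora~\cite{Aro98}, at little cost in weight (Section~\ref{sec:few}). For general norms, we choose the sets of directions using the logarithmic Laplace transform~\cite{BE19,Kla06} (Section~\ref{sec:cover}).

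\section{Preliminaries}\label{sec:pre}

We write $|\cdot|$ for Euclidean length, $B(x,r)$ for a closed Euclidean ball, and $L(X)$ for the weight of a Euclidean MST of $X$. A point $z=(\xi,t)\in\R^{d-1}\times\R$ has \emph{height} $t(z)=t$; the words \emph{vertical}, \emph{horizontal} and \emph{rise} refer to this coordinate. Dyadic cubes are half-open. Throughout, $n\geq2$ and
\[M=\eps^{(1-d)/2}.\]
For the upper bounds, it suffices to obtain stretch $1+O(\eps)$ for all sufficiently small $\eps$. During a construction, edges may overlap and distinct vertices may occupy the same point. Identifying such vertices at the end does no harm.

We use three known facts about a finite set $X\subset\R^d$.
\begin{itemize}
\item[(F1)] $X$ has a Euclidean $2$-spanner without Steiner points of weight $O(L(X))$~\cite{DNS95,NS07}.
\item[(F2)] For each $y\in X$, some spanning tree of $X$ of weight $O(L(X)/\eps)$ contains, for every $x\in X$, an $xy$-path of length at most $(1+\eps)|xy|$~\cite{KRY95}.
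\item[(F3)] For each constant $c$, there are $O(|X|)$ dyadic cubes $Q$ such that two points of $X$ lie within distance $c\cdot\side(Q)$ of $Q$ and are at least $\side(Q)/c$ apart.
\end{itemize}
Fact (F3) follows from the well-separated pair decomposition~\cite{CK95}. It provides $O(|X|)$ pairs $p'q'$ such that each pair $pq$ of $X$ satisfies $|pp'|,|qq'|\leq|pq|/4$ for one of them, and each pair $p'q'$ accounts for $O(1)$ cubes.

\section{Lower Bounds}\label{sec:lb}

As in~\cite{BT22,LS19}, we place grids in two parallel hyperplanes. For $d\geq3$, our two grids are dense in different directions. This keeps the MST short, while no Steiner point can serve many pairs.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Increasing $\eps$ by a factor of at most $4$, we may assume that $\eps^{-1/2}$ is a power of two. Let $c>0$ be a small constant, and let $m$ be the power of two in $(ckM/2,ckM]$; then $m\leq M^2$. If $d=2$ and $k<2/c$, the claim follows from the unrestricted lower bounds of~\cite[Theorem~1]{BT22}, quoted in the introduction. So we exclude this case.

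\runin{Construction.}
Put $p=m$ if $d=2$, and $p=\min\{1,m/M\}/\eps$ if $d\geq3$. Then $\eps^{-1/2}\leq p\leq\eps^{-1}$. Choose powers of two $p_1,\dots,p_{d-1}\in[1,p]$ with product $m$, such that $p_1=p$ and $p_i\geq\eps^{-1/2}$ for $i\geq3$. For $d\geq3$ this is possible because $p\,\eps^{(3-d)/2}\leq m\leq p^{d-1}$. Let
\[A=\prod_{i=1}^{d-1}\{1/p_i,2/p_i,\dots,1\}\times\{0\}.\]
Let $B$ be the copy of $A$ at height $1$, with the first two coordinates exchanged if $d\geq3$. Each of $A$ and $B$ lies on $m/p$ unit segments, so $L(A\cup B)=O(m/p)$.

For $(a,b)\in A\times B$, an $ab$-path of stretch $1+\eps$ lies in $\mathcal E_{ab}=\{z:|az|+|zb|\leq(1+\eps)|ab|\}$. Take $g=\lfloor n/(2m)\rfloor$ horizontal translates of $A\cup B$, with a constant spacing that makes the ellipsoids of different translates disjoint. Put the remaining terminals on a nearby unit segment at height $0$. The resulting set $S$ has $L(S)=O(gm/p)$.

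\runin{A point lies in few ellipsoids.}
Let $h=1/(4p^2\eps)\in[\eps/4,1/4]$, and consider the slab of heights $[h,1-h]$. Suppose that $z\in\mathcal E_{ab}$ has height $t\in[h,1/2]$, and let $w=z-(1-t)a-tb$. As $w$ is horizontal, the distance $\Delta$ from $z$ to the line $ab$ is at least $|w|/\sqrt d$. The length $|az|$ exceeds the signed projection of $z-a$ to this line by at most $\eps|ab|$. Hence $\Delta^2\leq2\eps|ab|\,|az|=O(\eps(t+|w|))$, and so
\begin{equation}\label{eq:ellipsoid}
|z-(1-t)a-tb|=O(\rho),\qquad\text{where }\rho=\sqrt{\eps t}\geq1/(2p).
\end{equation}
Now fix $z$ and choose $(a,b)$ uniformly at random. All coordinates of $a$ and $b$ are independent. The first coordinate satisfies~\eqref{eq:ellipsoid} with probability $O(\rho)$, by the choice of $a_1$. If $d\geq3$, the second satisfies it with probability $O(\rho/t)$, by the choice of $b_2$, and each further horizontal coordinate with probability $O(\sqrt\eps)$. Since $\rho\leq\sqrt\eps$ and $\rho^2/t=\eps$, the product is $O(1/M)$ for every $d$. Heights in $[1/2,1-h]$ are symmetric. So every point of the slab lies in $O(m^2/M)$ ellipsoids.

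\runin{Counting edges.}
There are at most $n/k\leq4cMg$ Steiner points, and the slab contains no terminal. If $c$ is small, then for at least half of the $gm^2$ pairs $(a,b)$, the shortest $ab$-path in the spanner has no vertex in the slab. Such a path has an edge that crosses the whole slab, of length at least $1/2$. By~\eqref{eq:ellipsoid}, this edge determines $(1-h)a+hb$ and $ha+(1-h)b$ up to an error of $O(1/p)$. It therefore determines $a$ and $b$ up to $O(1/p)$, and serves $O(1)$ pairs. The spanner thus has $\Omega(gm^2)$ edges of length at least $1/2$. Its sparsity is $\Omega(m)$ and its lightness is $\Omega(mp)$, which are the claimed bounds.
\end{proof}

\section{Upper Bounds: Reduction to Directional Spanners}\label{sec:redux}

Let $\|\cdot\|$ be a norm on $\R^d$, and let $\phi$ be a linear functional with $\phi\leq\|\cdot\|$. \emph{Weight} is measured in $\|\cdot\|$. The \emph{excess} of a path from $p$ to $q$ is its weight minus $\phi(q-p)$. Excess is nonnegative, additive under concatenation, and at most twice the weight. We call $(\|\cdot\|,\phi)$ \emph{admissible} if
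\begin{align}
|t|\leq\|(\xi,t)\|&=O\big(\sqrt\eps\,|\xi|+|t|\big)&&\text{for all }(\xi,t),\label{eq:adm1}\\
\|(\xi,t)\|-\phi(\xi,t)&=O\big(\eps t\,(1+|\xi/t|^4)\big)&&\text{whenever }t>0.\label{eq:adm2}
\end{align}
A pair $(a,b)$ is \emph{upward with rise $r>0$} if $b-a=(\xi,r)$ with $|\xi|\leq r$.

\begin{lemma}\label{lem:dir}
Let $(\|\cdot\|,\phi)$ be admissible, and let $S$ be a set of $n$ points. There is a graph $G$ of weight $O(L(S))$, and for each upward pair $(a,b)$ of $S$ an $ab$-path in $G$, called its \emph{route}, with the following properties. Here $r$ is the rise of the pair.
\begin{itemize}
\item[(i)] The route has excess $O(\eps r)$. It has a designated subpath, its \emph{middle}, that rises by at least $r/2$.
\item[(ii)] $G$ is an edge-disjoint union of rooted trees. Each route consists of at most five paths, each of which runs toward the root or away from the root in one tree.
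\item[(iii)] Let $x$ be an interior point of an edge, and let $\lambda>0$. Consider the subpaths of routes that start at $x$, have weight at most $20\lambda$, are preceded on their route by weight at least $\lambda$, and end no later than its middle does. They form $O(1)$ chains under the prefix order. The same holds for the reversed routes.
\item[(iv)] By deleting unused edges and replacing paths with segments, $G$ can be reduced to $O(n)$ edges without increasing the weight of $G$ or of any route.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:cover}
Suppose that $|z|\leq\|z\|\leq\sqrt d\,|z|$ for all $z$, and let $U=[-1,1]^{d-1}$. There are $O(M)$ triples $(u_i,A_i,\phi_i)$, where $u_i\in U$, $A_i\succeq\eps^{-1/2}I$ is a symmetric matrix, and $\phi_i\leq\|\cdot\|$ is a linear functional, such that
\begin{itemize}
\item[(a)] $\sum_i\|A_i\|_{\op}=O(\eps^{-d/2})$, where $\|\cdot\|_{\op}$ is the Euclidean operator norm;
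\item[(b)] every $u\in U$ satisfies $|A_i(u-u_i)|\leq1$ for some $i$;
\item[(c)] $\|(u,1)\|-\phi_i(u,1)=O(\eps(1+|A_i(u-u_i)|^4))$ for all $i$ and all $u\in\R^{d-1}$.
\end{itemize}
\end{lemma}

We prove these lemmas in Sections~\ref{sec:dir} and~\ref{sec:cover}. The Euclidean case of Lemma~\ref{lem:cover}, which is all that Theorem~\ref{thm:main} needs, is immediate. Take a $\sqrt\eps$-net $\{u_i\}$ of $U$, put $A_i=\eps^{-1/2}I$, and let $\phi_i$ be the inner product with the unit vector in direction $(u_i,1)$. Then (c) holds because the Hessian of $u\mapsto|(u,1)|$ is at most $I$.

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
By John's theorem, we may assume that $|z|\leq\|z\|\leq\sqrt d\,|z|$. We repeat the construction with each coordinate as the height, so it suffices to serve the pairs with $b-a=r(u,1)$, where $r>0$ and $u\in U$.

For each triple of Lemma~\ref{lem:cover}, let $\Psi_i(\xi,t)=(A_i(\xi-tu_i),t)$. The norm $\|\Psi_i^{-1}(\cdot)\|$ and the functional $\phi_i\circ\Psi_i^{-1}$ are admissible, by $A_i\succeq\eps^{-1/2}I$ and (c). Apply Lemma~\ref{lem:dir} to $\Psi_i(S)$, and map the result back to a graph $G_i$. It has weight $O(L(\Psi_i(S)))=O(\|A_i\|_{\op}L(S))$, so the total weight is $O(\eps^{-d/2}L(S))$. By (b), each pair under consideration is upward after some $\Psi_i$. Its route in $G_i$ has weight $\phi_i(b-a)+O(\eps r)\leq(1+O(\eps))\|b-a\|$. Finally, (iv) reduces the total number of edges to $O(Mn)$.
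\end{proof}

\section{Reducing the Number of Steiner Points}\label{sec:few}

This section proves Theorem~\ref{thm:main}. The norm is Euclidean, and $L=L(S)$. We start from the graphs $G_i$ above, before applying (iv), and fix one route for each pair $a,b$. It has length at most $2|ab|$, and excess $O(\eps|ab|)$ with respect to a functional $\phi=\langle\nu,\cdot\rangle$, where the unit vector $\nu$ depends only on the graph $G_i$. Put
\[K=100d,\qquad\kappa=1/(10K),\qquad m=\lceil c_0kM\rceil,\]
where $c_0$ is a large constant.

A \emph{group} is a pair of point sets $X\subseteq Y$ with $X\subseteq S$ and $|Y|=O(m)$. Its \emph{cost} is $\mu=\max_{y\in Y}L(X\cup\{y\})$. To \emph{serve} a group, we join each $y\in Y$ to $X$, by a star if $d=2$, and by the tree of (F2) on $X\cup\{y\}$ if $d\geq3$. This gives stretch $1+\eps$ between $X$ and $Y$, using
\begin{equation}\label{eq:group}
O(m|X|)\text{ edges of total weight }O(m^2\mu)\text{ if }d=2,\text{ and }O(m\mu/\eps)\text{ if }d\geq3.
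\end{equation}
If $n<2m$, serving $X=Y=S$ proves the theorem. So assume $n\geq2m$.

\subsection{Local Scale and Clusters}

Translate $S$ into one dyadic cube, and order it by a depth-first traversal of the dyadic subcubes. Every dyadic cube then meets $S$ in an interval of this order. Let $S'$ consist of every $m$-th terminal, so that $2\leq|S'|\leq n/m$. Let $f(x)$ be the distance from $x$ to the second nearest point of $S'$; this is the local feature size of mesh generation~\cite{Rup95}. It is positive and $1$-Lipschitz. Let $Q(x)$ be the largest dyadic cube that contains $x$ and has diameter at most $\kappa f(x)/20$. Put $S_Q=\{a\in S:Q(a)=Q\}$.

For $C\subseteq S'$ with $|C|\geq2$, let $\alpha=\diam(C)$ and $\beta=\dist(C,S'\setminus C)$, with $\beta=\infty$ if $C=S'$. We call $C$ a \emph{cluster} if $\beta\geq K^4\alpha$. For each cluster, fix a \emph{center} $o\in C$, and define its \emph{annulus} and its \emph{core} by
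\[A_C=\{x:K\alpha\leq|xo|\leq\beta/K\},\qquad A'_C=\{x:K^2\alpha\leq|xo|\leq\beta/K^2\}.\]
A point is \emph{idle} if it lies in a core, and \emph{busy} otherwise.

\begin{lemma}\label{lem:scale}
\begin{itemize}
\item[(a)] Any two clusters are disjoint or nested, so there are at most $|S'|$ clusters.
\item[(b)] If $x\in A_C$, then $f(x)$ differs from $|xo|$ by at most $\alpha$. If also $x'\in A_{C'}$ and $|xx'|\leq f(x)/10$, then $C=C'$. In particular, the annuli are disjoint.
\item[(c)] The busy points $x$ have $O(|S'|)$ distinct cubes $Q(x)$.
\item[(d)] Each ball $B(x,f(x)/2)$ and each annulus contains $O(m)$ terminals.
\item[(e)] $\sum_{Q:S_Q\neq\emptyset}\big(L(S_Q)+\side(Q)\big)=O(L)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $C$ meets $C'$ and $\alpha\leq\alpha'$, then all of $C$ is within distance $\alpha'<\beta'$ of $C'$, so $C\subseteq C'$.

(b) The distances from $x$ to the points of $C$ differ from $|xo|$ by at most $\alpha\leq|xo|/K$. All other points of $S'$ are at distance at least $(K-1)|xo|$. This proves the first claim, and shows that $C=S'\cap B(x,1.1f(x))=S'\cap B(x,2f(x))$. The same holds for $C'$ and $x'$. As $f$ is $1$-Lipschitz, each of $C,C'$ contains the other.

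(c) If $S'\cap B(x,K^3f(x))$ has diameter at most $f(x)/K^3$, then it is a cluster whose core contains $x$. So for busy $x$, the cube $Q(x)$ is one of those counted by (F3) for $S'$.

(d) An interval of the order with at most one point of $S'$ has fewer than $2m$ terminals. The ball is covered by $O(1)$ dyadic cubes in the interior of $B(x,f(x))$, and each has at most one point of $S'$. For the annulus, cover $B(o,\beta/K)$ by $O(1)$ dyadic cubes in the interior of $B(o,\beta)$; if $\beta=\infty$, use the cube containing $S$. Remove $O(1)$ dyadic cubes of diameter at most $\alpha$ that cover $C$. The remaining terminals include $S\cap A_C$, and form $O(1)$ intervals that avoid $S'$.

(e) Let $T$ be an MST of $S$. For each $Q$, pick $a\in S_Q$ and put $U_Q=B(a,f(a)/2)$. Some terminal lies outside $U_Q$. So every component of $T\cap U_Q$ that meets $S_Q$ reaches the boundary of $U_Q$, and is longer than $\diam(Q)$. Joining these components inside $Q$ shows that $L(S_Q)+\side(Q)=O(|T\cap U_Q|)$. Since $f=\Theta(\side(Q))$ on $U_Q$, every point lies in $O(1)$ of the balls $U_Q$.
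\end{proof}

\subsection{Cutting Routes into Steps}

The \emph{reduced length} of a path is $\int ds/(\kappa f)$, where $ds$ is arc length. For $\omega\in[0,1)$, a \emph{cut point} is a point of one of the rooted trees of Lemma~\ref{lem:dir}(ii) whose reduced distance from the root is congruent to $\omega$ modulo $1$. The average over $\omega$ of $\sum f(x)$, summed over all cut points $x$, is the total length of the trees divided by $\kappa$. So we can fix $\omega$ such that no cut point is a vertex and
\begin{equation}\label{eq:cut}
\sum_{x\text{ a cut point}}f(x)=O(\eps^{-d/2}L).
\end{equation}
By Lemma~\ref{lem:dir}(ii), a subpath of a route contains a cut point if its reduced length is at least $6$, and contains $O(1)$ cut points if its reduced length is at most $8$.

Call the pair $(a,b)$ \emph{near} if $|ab|\leq f(a)/10$. On the route of any other pair, choose \emph{samples} $a=x_0,x_1,\dots,x_s=b$ as follows. If the reduced length that remains after $x_i$ is at most $8$, let $x_{i+1}=b$. Otherwise let $x_{i+1}$ be a cut point at reduced distance between $1$ and $7$ after $x_i$. The subpaths between consecutive samples are \emph{steps}, and have reduced length in $[1,8]$. Along a step, $\log f$ varies by at most $8\kappa$. So a step of length $\lambda$ satisfies
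\begin{equation}\label{eq:step}
\kappa f(x)/2\leq\lambda\leq10\kappa f(x)=f(x)/K\qquad\text{at both of its ends }x.
\end{equation}
A step is \emph{inner} if both of its ends are cut points.

\begin{lemma}\label{lem:steps}
The distinct inner steps of all routes have total length $O(\eps^{-d/2}L)$.
\end{lemma}

\begin{proof}
On the route of a pair that is not near, $f\leq f(a)+2|ab|\leq12|ab|$. So every step is shorter than the middle, whose length is at least $|ab|/(2\sqrt d)$. Hence an inner step ends no later than the middle ends, or starts no earlier than the middle starts. Charge it to its first point in the former case, and to its last point in the latter.

By~\eqref{eq:step} and Lemma~\ref{lem:dir}(iii) with $\lambda=\kappa f(x)/2$, the steps charged to a cut point $x$ form $O(1)$ chains. The longest step in a chain contains $O(1)$ cut points, so the chain has $O(1)$ members. Each has length $O(f(x))$, and the lemma follows from~\eqref{eq:cut}.
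\end{proof}

A route \emph{visits} a cluster $C$ if one of $x_1,\dots,x_{s-1}$ lies in $A'_C$. It is \emph{trapped} by $C$ if it visits $C$ and stays in $B(o,\beta/K)$.

At most one cluster traps a given route. Indeed, if $C$ and $C'$ both do, then $|oo'|<\max\{\beta,\beta'\}$, so they intersect, and say $C'\subsetneq C$. Then $\beta'\leq\alpha$, so the route stays in $B(o,2\alpha)$ and does not visit $C$.

Suppose that $C$ traps the route, and say $|ao|\leq|bo|$; the other case is symmetric. The route lies in $B(o,5|bo|)$ and meets $A'_C$, so $b\in A_C$. Let $x_i$ be the first of $x_1,\dots,x_{s-1}$ in $A'_C$. We discard the samples $x_i,\dots,x_{s-1}$, which leaves one \emph{long step} from $x_{i-1}$ to $b$. By~\eqref{eq:step}, $x_{i-1}\in A_C$. Thus $x_{i-1}$ is either the terminal $a$ or a busy cut point in $A_C\setminus A'_C$.

\subsection{Portals}

For a cut point $x$, define its \emph{precision} by
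\[\theta(x)=\begin{cases}\sqrt\eps&\text{if $x$ is busy,}\\ \min\{1,\sqrt\eps\,(\beta/f(x))^{1/4}\}&\text{if }x\in A'_C.\end{cases}\]
We move $x$ to a point $\tilde x$. If $\theta(x)=1$, then $\tilde x$ is the center of $C$. Otherwise, take the dyadic grid whose mesh is the largest power of two not exceeding $\theta(x)\,\side(Q(x))$. Its $O(\theta(x)^{1-d})$ vertices on the boundary of $Q(x)$ are \emph{portals} of that cube. Move $x$ in direction $\nu$ to the boundary of $Q(x)$, and let $\tilde x$ be the nearest of these portals. Terminals do not move. The portals do not depend on $\nu$, and each cube has $O(M)$ of them because $\theta\geq\sqrt\eps$.

\begin{lemma}\label{lem:move}
For a pair $(a,b)$ that is not near, the polygonal path through its moved samples has length $(1+O(\eps))|ab|$.
\end{lemma}

\begin{proof}
Consider a step of length $\lambda$ and excess $E$, possibly a long one. Let $\theta$ be the largest precision of a moved end, or $0$ if no end moves. We claim that the segment between the new ends has excess
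\begin{equation}\label{eq:move}
O(E+\theta^2\lambda).
\end{equation}
The lower bound in~\eqref{eq:step} holds at each moved end, so each end moves by $O(\lambda)$. This proves the claim if $\theta=1$ or $E\geq\lambda/2$. Otherwise, each end moves by at most $\lambda/10$, and by $O(\theta\lambda)$ orthogonally to $\nu$. Let $z$ and $\tilde z$ be the old and new vectors between the ends, and let $\perp$ denote the component orthogonal to $\nu$. Then $\phi(\tilde z)\geq\lambda/4$ and $|z_\perp|^2\leq\lambda^2-\phi(z)^2\leq2\lambda E$. Hence
$|\tilde z|-\phi(\tilde z)\leq|\tilde z_\perp|^2/(2\phi(\tilde z))=O(E+\theta^2\lambda)$.

Now sum~\eqref{eq:move} over the steps. The terms $E$, and the terms $\theta^2\lambda$ due to busy ends, contribute $O(\eps|ab|)$. Every idle sample that moves belongs to a cluster that the route visits without being trapped. Let $\mathcal C$ be the set of these clusters. For $C\in\mathcal C$, the route has length at least $\beta_C/(2K)$ inside $A_C$. The annuli are disjoint, so $\sum_{C\in\mathcal C}\beta_C=O(|ab|)$. For $\tau\in\R$, let
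\[g(\tau)=\min\Big\{1,\ \sum_{C\in\mathcal C:\ |\tau-\phi(o_C)|\leq\beta_C}\eps\sqrt{\beta_C/|\tau-\phi(o_C)|}\Big\}.\]
Then $\int_\R g\leq4\eps\sum_{C\in\mathcal C}\beta_C=O(\eps|ab|)$. If a step has a moved end $x\in A'_C$, then each point $z$ of the step has $|zo_C|\leq2f(x)\leq\beta_C$, so $\theta(x)^2\leq\sqrt2\,g(\phi(z))$. The remaining terms are therefore bounded by a constant times the following integral along the route:
\[\int g(\phi)\,ds\leq\int g(\phi)\,d\phi+\int(ds-d\phi)=O(\eps|ab|).\]
Here we used $0\leq g\leq1$ and $ds\geq d\phi$; the last integral is the excess of the route. Thus the new path has excess $O(\eps|ab|)$, and $\phi(b-a)\leq|ab|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The spanner contains the edge $\tilde x\tilde y$ for every remaining inner step from $x$ to $y$. In addition, we serve two kinds of groups.
\begin{itemize}
\item For each nonempty $X=S_Q$, let $Y$ consist of the terminals within distance $f(a)/10$ of some $a\in X$, and the points $\tilde x$ for the cut points $x$ within distance $f(a)/K$ of some $a\in X$.
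\item For each nonempty $X=S\cap A_C$, let $Y$ consist of $X$ and the points $\tilde x$ for the cut points $x\in A_C\setminus A'_C$ with $|xo|\leq5\max_{b\in X}|bo|$.
\end{itemize}
In both cases the cut points have $O(1)$ distinct cubes $Q(x)$. In the second case, this is because $|xo|$ and $f(x)$ are both $\Theta(\alpha)$ or both $\Theta(\beta)$. By Lemma~\ref{lem:scale}(b) and (d), $|Y|=O(m+M)=O(m)$.

\runin{Stretch analysis.}
The groups serve all near pairs, and all first, last and long steps, with stretch $1+\eps$. By Lemma~\ref{lem:move}, the stretch is $1+O(\eps)$.

\runin{Steiner points.}
All Steiner points are portals. We count a portal once for each of its cubes. By Lemma~\ref{lem:scale}(c), the busy cut points account for $O(M|S'|)$ portals. For a cluster $C$ and $j\geq0$, the cut points $x\in A'_C$ with $\theta(x)<1$ and $2^j\leq\beta/f(x)<2^{j+1}$ have $O(1)$ cubes, and account for $O(2^{-j(d-1)/4}M)$ portals. This sums to $O(M)$ per cluster. The total is $O(M|S'|)=O(Mn/m)$, with a constant independent of $c_0$. It is at most $n/k$ if $c_0$ is large.

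\runin{Sparsity analysis.}
If both ends of an inner step move to centers, then these coincide by Lemma~\ref{lem:scale}(b), and no edge is needed. Otherwise one end moves to a portal. Given this portal and its cube, there are $O(M)$ choices for the other end. So the inner steps yield $O(Mn)$ edges. Each terminal lies in at most two of the sets $X$, so the groups yield $O(mn)$ edges by~\eqref{eq:group}.

\runin{Lightness analysis.}
An edge $\tilde x\tilde y$ is at most a constant times longer than its step. By Lemma~\ref{lem:steps}, these edges have weight $O(\eps^{-d/2}L)$. A group of the first kind has cost $O(L(S_Q)+\side(Q))$. For a group of the second kind, each cube $Q=Q(b)$ with $b\in X$ is within distance $O(\side(Q))$ of $o$. Connecting everything through $o$ shows that the cost is $O(\sum_Q(L(S_Q)+\side(Q)))$, summed over these cubes. By Lemma~\ref{lem:scale}(b), no cube occurs for two clusters. So all costs add up to $O(L)$ by Lemma~\ref{lem:scale}(e). By~\eqref{eq:group}, the lightness is $O(\eps^{-1}+m^2)$ for $d=2$ and $O(\eps^{-d/2}+m/\eps)$ for $d\geq3$. Since $m=O(kM)$, the theorem follows.
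\end{proof}

\section{Shallow-Light Trees}\label{sec:slt}

In this section and the next, $(\|\cdot\|,\phi)$ is admissible. Lengths and distances are Euclidean, while weight and excess refer to $\|\cdot\|$.

\begin{lemma}\label{lem:slt}
Let $Z$ be a finite set contained in a connected union of segments of total length $\Lambda$. Let $s$ be a point that is within distance $O(r)$ of every point of $Z$, and at least $r$ higher than each of them. Then there is a tree of weight $O(\Lambda+r)$, rooted at $s$, in which every point of $Z$ is a vertex whose path to $s$ has excess $O(\eps r)$.
\end{lemma}

\begin{proof}
Visit $Z$ by a path of length at most $2\Lambda$, and replace each edge by a horizontal and a vertical segment. All points of the new path satisfy the assumptions on $Z$ relative to $s$. Cut it into $O(1+\Lambda/r)$ pieces of length at most $r$. It suffices to connect all points of one piece $\gamma$ to $s$ by a graph of weight $O(r)$, with excess $O(\eps r)$. A shortest-path tree in the union then proves the lemma.

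Let $q=\lceil\log_2\eps^{-1}\rceil$ and $\lambda_j=4\cdot2^{j/4}$. Put $h_q=0$ and $h_j=h_{j+1}+2^{-j}r/\lambda_j$ for $0\leq j<q$. Then $h_j=O(2^{-5j/4}r)$ and $h_0\leq r/2$. Halve $\gamma$ repeatedly, obtaining $2^j$ subpaths at each level $j\leq q$. For a subpath $I$ at level $j$, let $p_I$ be a highest point of $I$, and let $z_I$ be the point $h_j$ above $p_I$. The graph contains $\gamma$ and the segment $z_\gamma s$.

For each $I$ at a level $j<q$ and each half $I'$ of $I$, we add a path from $z_{I'}$ to $z_I$. Let a point $p$ travel along $I$ from $p_{I'}$ to $p_I$. A second point $z$ starts at $z_{I'}$ and stays on the upward vertical ray from $p$. While $p$ moves horizontally, $z$ rises at $1/\lambda_j$ times the speed of $p$. While $p$ moves vertically, $z$ stands still, unless $p$ reaches it and pushes it upward along $\gamma$. The slanted moves rise by at most $2^{-j}r/\lambda_j$ in total, and $p$ is never higher than $p_I$. So $z$ ends between $p_I$ and $z_I$. We add the trace of $z$, followed by a vertical segment to $z_I$.

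\runin{Lightness analysis.}
Apart from the portions it shares with $\gamma$, this path rises by at most $2h_j$ and moves horizontally by at most $2^{-j}r$. By~\eqref{eq:adm1}, the graph has weight
\[O(r)+\sum_{j<q}2^{j+1}\,O(h_j+\sqrt\eps\,2^{-j}r)=O(r+q\sqrt\eps\,r)=O(r).\]

\runin{Stretch analysis.}
From a point of $\gamma$, walk to $p_I=z_I$ within its subpath $I$ at level $q$. This has length at most $\eps r$, and hence excess $O(\eps r)$. Then follow the added paths to $z_\gamma$ and on to $s$. The total rise is $O(r)$, so by~\eqref{eq:adm2}, the vertical segments and $z_\gamma s$ have excess $O(\eps r)$. The slanted segments at level $j$ have excess $O(\eps\lambda_j^4\cdot2^{-j}r/\lambda_j)=O(2^{-j/4}\eps r)$, which sums to $O(\eps r)$.
\end{proof}

\section{Construction of Directional Spanners}\label{sec:dir}

We now prove Lemma~\ref{lem:dir}. Let $L=L(S)$. We first find nearly straight paths, called highways, that follow $S$ at all but a sparse family of locations and scales. Shallow-light trees handle that family.

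\subsection{Trunks, Arcs and Highways}

Let $H$ be the $2$-spanner of $S$ given by (F1), and let $\delta$ be its shortest-path metric. Let $V_0$ consist of one terminal. While $V_{i-1}\neq S$, let $P_i$ be a shortest path in $H$ from $V_{i-1}$ to a terminal that is farthest from $V_{i-1}$ in $\delta$, and obtain $V_i$ by adding the vertices of $P_i$. We call $P_i$ a \emph{trunk}, and its endpoint in $V_{i-1}$ its \emph{foot}. The trunks are edge-disjoint, so their total length is $O(L)$. They have two further properties.
\begin{itemize}
\item[(T1)] For $a\in S$ and $0<\rho\leq|P_1|$, some trunk of length at least $\rho$ has a vertex $a'$ with $\delta(a,a')\leq\rho$.
\item[(T2)] If $p$ and $q$ are vertices of $P_i$ and $P_j$, where $i<j$, then the foot of $P_j$ is within $\delta$-distance $\delta(p,q)$ of $q$.
\end{itemize}
For (T1), take the least $i\geq1$ with $\delta(a,V_i)\leq\rho$. Property (T2) holds because the foot is a point of $V_{j-1}$ nearest to $q$.

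Subdivide each trunk recursively. A subpath $J$ with at least two edges is split into two \emph{children} at an interior vertex closest, along $J$, to its midpoint. For a node $J$ of this binary tree that runs from $p$ to $q$, put $v(J)=(q-p)/|J|$.

Some nodes are declared tops and stops; a node may be both. The trunk is a \emph{top}. Starting at a top $R$, descend along each branch to the first node $J$ that is a single edge or has a child $J'$ with $|v(J')-v(R)|>1/16$. These nodes are the \emph{stops} of $R$, and their children are new tops. The stops $J$ of $R$ partition $R$, and all satisfy $|v(J)-v(R)|\leq1/16$. Tops and stops are called \emph{arcs}; in particular, every trunk edge is an arc. The \emph{highway} $W_R$ is the polygonal path through the endpoints of the stops of $R$.

\begin{lemma}\label{lem:arcs}
The arcs, and hence the highways, have total length $O(L)$. If two distinct vertices $p,q$ of $W_R$ satisfy $t(q)-t(p)\geq|pq|/2$, then $W_R$ can be oriented so that each edge rises by at least $1/8$ of its length.
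\end{lemma}

\begin{proof}
Fix a trunk $P$. Each top is partitioned by its stops, so it suffices to bound the stops. Those that are edges have total length $|P|$.

If a node $J$ has a child shorter than $|J|/3$, then it is split at an endpoint of an edge of length at least $|J|/3$. A vertex is used for at most one split, so these nodes have total length at most $6|P|$.

Each remaining stop $J$ of a top $R$ has a child $J'$ with $|J|\leq3\cdot16^2\,|J'|\,|v(J')-v(R)|^2$. Partition $R$ into the children of its stops and those of its stops that are edges. Since $v(R)$ is the length-weighted mean of $v(I)$ over the parts $I$,
\[\sum_I|I|\,|v(I)-v(R)|^2=\sum_I|I|\,|v(I)|^2-|R|\,|v(R)|^2.\]
Summed over all tops of $P$, the right-hand side telescopes to at most $|P|$. This proves the first claim.

The subpath of $R$ from $p$ to $q$ has length $\delta(p,q)\leq2|pq|$. So $(q-p)/\delta(p,q)$ has height at least $1/4$. With $R$ suitably oriented, this vector is a weighted mean of vectors $v(J)$ of stops of $R$. Any two such vectors differ by at most $1/8$, so all of them have height at least $1/8$.
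\end{proof}

Let $D=150d$, and let $\rho_{\min}$ be a power of two such that $D\rho_{\min}$ is less than the minimum distance in $S$. A \emph{scale} is a power of two in $[\rho_{\min},|P_1|]$. For a terminal $a$ and a scale $\rho$, call $(a,\rho)$ \emph{rough} if some arc of length at least $\rho$ has an endpoint in $B(a,10D\rho)$, and \emph{smooth} otherwise. Note that $(a,\rho_{\min})$ is always rough.

\begin{lemma}\label{lem:smooth}
One can assign a top $R(a,\rho)$ to each smooth $(a,\rho)$ so that its highway has a vertex within distance $2\rho$ of $a$, and the following holds. If $(a,\rho)$ and $(b,\rho')$ are smooth, $\rho'\in\{\rho,2\rho\}$, and $|ab|\leq D\rho$, then $R(a,\rho)=R(b,\rho')$.
\end{lemma}

\begin{proof}
Take a trunk $P$ and a vertex $a'$ from (T1), and consider the arcs of $P$ of length at least $\rho$ that contain $a'$. They include $P$. By smoothness, $a'$ is interior to each of them, so they are nested. Let $R=R(a,\rho)$ be the smallest.

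If $R$ were a stop, then a child of $R$ containing $a'$ would be an arc shorter than $\rho$ that shares an endpoint with $R$. This contradicts smoothness. So $R$ is a top, and a stop of $R$ containing $a'$ is shorter than $\rho$. Its endpoints are vertices of $W_R$ within distance $2\rho$ of $a$.

Let $P'$ and $b'$ be the choices made for $(b,\rho')$. Then $\delta(a',b')\leq3D\rho$. If $P\neq P'$, then by (T2), one of these trunks has its foot in $B(a,7D\rho)$, contrary to smoothness. So $P=P'$, and the subpath from $a'$ to $b'$ lies in $B(a,4D\rho)$. By smoothness, an arc of $P$ of length at least $\rho$ that contains one of $a',b'$ contains both, and is longer than $2\rho$. Thus $R(a,\rho)$ and $R(b,\rho')$ are each the smallest member of the same family.
\end{proof}

\subsection{Hubs}

Let $Q(a,\rho)$ be the dyadic cube of side $\rho$ that contains $a$. A dyadic cube whose side $\rho$ is a scale is \emph{active} if it contains a terminal within distance $20D\rho$ of an endpoint of an arc of length at least $\rho/2$. An arc $J$ activates $O(1)$ cubes at each scale $\rho\leq2|J|$. So by Lemma~\ref{lem:arcs},
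\begin{equation}\label{eq:active}
\sum_{Q\text{ active}}\side(Q)=O(L).
\end{equation}
The \emph{hubs} $Q^+$ and $Q^-$ of an active cube lie $3\,\side(Q)$ above and below its center. Its \emph{children} are its maximal active proper subcubes. They cover $S\cap Q$ unless $\side(Q)=\rho_{\min}$. The upper hub of a child is at least $\side(Q)$ lower than $Q^+$.

\begin{lemma}\label{lem:hubs}
There is a rooted forest $F^+$ of weight $O(L)$ such that, for each active cube $Q$ and each $a\in S\cap Q$, the path from $a$ toward the root reaches $Q^+$ with excess $O(\eps\,\side(Q))$.
\end{lemma}

\begin{proof}
The forest consists of one tree $T_Q$ rooted at $Q^+$ for each active cube $Q$, glued together at the hubs. Let $\rho=\side(Q)$. If $\rho=\rho_{\min}$, then $T_Q$ is the segment from the only terminal in $Q$ to $Q^+$. Otherwise, $T_Q$ is given by Lemma~\ref{lem:slt}, with $r=\rho$ and with $Z$ the set of upper hubs of the children $Q'$. We claim that we can take $\Lambda=O(\rho+\sum_{Q'}\side(Q'))$.

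There are at most $2^d$ children of side $\rho/2$, and each can be attached at cost $O(\rho)$. For a child $Q'$ of side $\rho'\leq\rho/4$, pick $a\in S\cap Q'$. The cubes $Q(a,\sigma)$ with $2\rho'\leq\sigma\leq\rho/2$ are inactive, so these $(a,\sigma)$ are smooth. By Lemma~\ref{lem:smooth}, $R(a,2\rho')=R(a,\rho/2)$, and this top $R$ is the same for all such children. It has a vertex within distance $4\rho'$ of $a$, which we join to the hub of $Q'$. These vertices are within distance $O(\rho)$ of each other, and $R$ is a shortest path in $H$. So they lie on a subpath of $R$ of length $O(\rho)$, which proves the claim.

Each cube is a child of at most one other, so the total weight is $O(L)$ by~\eqref{eq:active}. The path from $a$ to $Q^+$ passes through the trees of the active cubes $Q'$ with $a\in Q'\subseteq Q$. Its excesses in these trees are bounded by a geometric series.
\end{proof}

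The reflection $z\mapsto-z$, combined with reversing all paths, preserves weight and excess. So the same argument gives a forest $F^-$ with paths from the hubs $Q^-$ to the terminals.

\subsection{Routes}

\begin{proof}[Proof of Lemma~\ref{lem:dir}]
The graph $G$ consists of $F^+$, $F^-$, the highways, and the links and ramps added below. Let $(a,b)$ be upward with rise $r$, and let $\rho$ be the power of two in $(r/100,r/50]$. Then $|ab|\leq\sqrt2\,r\leq D\rho$ and $|P_1|\geq|ab|/2$, so $\rho$ is a scale. We choose active cubes $A\ni a$ and $B\ni b$ of side at most $\rho$. The route follows $F^+$ from $a$ to $A^+$, goes on to $B^-$ as described next, and follows $F^-$ to $b$.

\runin{Case 1: $(a,\rho)$ or $(b,\rho)$ is rough.}
Then $A=Q(a,\rho)$ and $B=Q(b,\rho)$ are both active. Add the \emph{link} $A^+B^-$. It is the middle of the route, and it rises by at least $r-7\rho\geq r/2$.

\runin{Case 2: both are smooth.}
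Let $\rho_a$ be the least scale such that $(a,\sigma)$ is smooth for all scales $\sigma\in[\rho_a,\rho]$. Then $(a,\rho_a/2)$ is rough, so $A=Q(a,\rho_a)$ is active. Define $\rho_b$ and $B$ in the same way. By Lemma~\ref{lem:smooth},
\[R(a,\rho_a)=R(a,\rho)=R(b,\rho)=R(b,\rho_b).\]
The highway $W$ of this top has vertices $p,q$ with $|ap|\leq2\rho_a$ and $|bq|\leq2\rho_b$. As $t(q)-t(p)\geq0.92\,r$ and $|pq|\leq1.5\,r$, Lemma~\ref{lem:arcs} shows that every edge of $W$ rises by at least $1/8$ of its length. Add a \emph{ramp} from $A^+$ to the point of $W$ at height $t(A^+)+\rho_a$, and a ramp from the point of $W$ at height $t(B^-)-\rho_b$ to $B^-$. Both points lie between $p$ and $q$, and the ramps have lengths $O(\rho_a)$ and $O(\rho_b)$. The middle of the route is the part of $W$ between the ramps. It rises by at least $r-9\rho\geq r/2$.

\runin{Stretch analysis.}
Between $A^+$ and $B^-$, every edge rises by a constant fraction of its length, and the total rise is at most $r$. So~\eqref{eq:adm2} and Lemma~\ref{lem:hubs} give (i). For (ii), regard each highway, link and ramp as a tree rooted at one end.

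\runin{Lightness analysis.}
A link joins hubs of two cubes of the same side $\rho$ at distance $O(\rho)$, so each hub has $O(1)$ links. By Lemma~\ref{lem:smooth}, $R(a,\rho_a)$ depends only on the cube $A$, so each hub has at most one ramp. By~\eqref{eq:active}, the links and ramps have total length $O(L)$. Together with Lemmas~\ref{lem:arcs} and~\ref{lem:hubs} and~\eqref{eq:adm1}, this shows that $G$ has weight $O(L)$.

\runin{Branching analysis.}
Consider the subpaths in (iii). If $x$ lies on a link, ramp or highway, they form one chain, since highways are traversed upward. Otherwise $x$ lies in a tree $T_Q$ of $F^+$. The subpaths that stay in $F^+$ form one chain. Any other subpath leaves $F^+$ at the hub $A^+$ of an active cube $A\supseteq Q$. Its route has weight $O(\side(A))$ up to $A^+$, so $\side(A)=\Omega(\lambda)$. If $A\neq Q$, then the subpath contains a path from the hub of a child of $A$ to $A^+$, so $\side(A)\leq20\lambda$ by~\eqref{eq:adm1}. Thus there are $O(1)$ choices for $A$, and $O(1)$ links and ramps at $A^+$. Each choice gives one chain. Reversed routes are symmetric, and (iii) follows.

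\runin{Sparsity analysis.}
By (F3), there are $O(n)$ cubes with a link. In Case~2, the arc that makes $(a,\rho_a/2)$ rough is shorter than $\rho_a$, since $(a,\rho_a)$ is smooth. Its endpoints are terminals within distance $O(\rho_a)$ of $A$, and are at least $\rho_a/4$ apart. So by (F3), there are $O(n)$ ramps. Mark the terminals and the ends of all links and ramps. In each highway and each component of $F^+$ and $F^-$, keep the minimal subtree spanning the marked vertices, and shortcut its unmarked vertices of degree two. This leaves $O(n)$ edges and proves (iv).
\end{proof}

\section{Covering the Directions of a Normed Space}\label{sec:cover}

It remains to prove Lemma~\ref{lem:cover} for a general norm. The number $O(M)$ is that of Dudley's polytope approximation~\cite{Dud74}. We also need the bound (a) on the shapes, and the growth condition (c) far from $u_i$. To obtain these, we combine smoothings of the norm at all resolutions. The third-derivative estimate below is the self-concordance property used by Bubeck and Eldan~\cite{BE19}, and the volume argument follows Klartag~\cite{Kla06}.

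\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Let $B^*\subseteq B(0,\sqrt d)$ be the dual unit ball, so that $\|z\|=\max_{y\in B^*}\langle y,z\rangle$. For $h>0$ and $u\in\R^{d-1}$, put
\[F_h(u)=h\log\Big(\frac1{\vol(B^*)}\int_{B^*}e^{\langle y,(u,1)\rangle/h}\,dy\Big).\]
Let $Y$ be a random point of $B^*$ with density proportional to the integrand. Put $Y_v=\langle Y-\mathbb EY,(v,0)\rangle/h$ and $\sigma_{h,u}(v)=(\mathbb EY_v^2)^{1/2}$. Differentiation gives $|\nabla F_h|\leq\sqrt d$ and
\[\nabla^2F_h(u)[w,w]=h\,\sigma_{h,u}(w)^2,\qquad\partial_v\big(\sigma_{h,u}(w)^2\big)=\mathbb E[Y_vY_w^2],\]
where $\partial_v$ is the derivative in $u$ along $v$. Since $Y$ is log-concave, Borell's lemma~\cite{Bor74} gives $\mathbb EY_w^4=O((\mathbb EY_w^2)^2)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:self}
\big|\partial_v\big(\sigma_{h,u}(w)^2\big)\big|=O\big(\sigma_{h,u}(v)\,\sigma_{h,u}(w)^2\big).
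\end{equation}
Let $h_j=4^j\eps$ and $\Phi(u)=|u|^2/2+\sum_{j\geq0}2^{-j}F_{h_j}(u)$. The series and its first three derivatives converge locally uniformly. Define
\[|v|_u^2=\eps^{-1}\nabla^2\Phi(u)[v,v]=|v|^2/\eps+\sum_{j\geq0}2^j\sigma_{h_j,u}(v)^2.\]

\runin{Growth.}
Let $y_u\in B^*$ maximize $\langle y,(u,1)\rangle$. We claim that for some constant $c>0$,
\begin{equation}\label{eq:cap}
\sigma_{h,u}(v)\leq c\quad\text{implies}\quad\|(u+v,1)\|\leq\langle y_u,(u+v,1)\rangle+h.
\end{equation}
Put $g(y)=\langle y_u-y,(u,1)\rangle$, and consider the cap $\Gamma=\{y\in B^*:g(y)\leq h\}$. By convexity,
\begin{equation}\label{eq:dilate}
\{y\in B^*:g(y)\leq sh\}\subseteq y_u+s(\Gamma-y_u)\qquad\text{for all }s\geq1.
\end{equation}
Hence $\int_{B^*}e^{-g/h}\leq\sum_{s=1}^\infty e^{1-s}s^d\,\vol(\Gamma)$, and $Y$ has density $\Omega(1/\vol(\Gamma))$ on $\Gamma$. Let $\eta$ be the length of the range of $\langle\cdot,(v,0)\rangle$ on $\Gamma$. At some $y_1\in\Gamma$, this functional differs from its value at $\mathbb EY$ by at least $\eta/2$. On $y_1+(\Gamma-y_1)/4\subseteq\Gamma$, it differs by at least $\eta/4$. Thus $\eta=O(h\,\sigma_{h,u}(v))$, and $\eta\leq h$ if $c$ is small. For any $y\in B^*$, applying~\eqref{eq:dilate} with $s=\max\{1,g(y)/h\}$ gives $\langle y-y_u,(v,0)\rangle\leq sh\leq g(y)+h$. This proves~\eqref{eq:cap}.

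Since $\sigma_{h_j,u}(v)\leq2^{-j/2}|v|_u$, we may apply~\eqref{eq:cap} with $h=h_j$ for the least $j\geq0$ such that $2^{-j/2}|v|_u\leq c$. We obtain
\begin{equation}\label{eq:growth}
\|(u+v,1)\|-\langle y_u,(u+v,1)\rangle=O\big(\eps(1+|v|_u^4)\big).
\end{equation}

\runin{Covering.}
By~\eqref{eq:self}, $|\partial_v(|w|_u^2)|=O(|v|_u|w|_u^2)$. Taking $w=v\neq0$ shows that $s\mapsto1/|v|_{u+sv}$ is $O(1)$-Lipschitz. Integrating for general $w$, we find a constant $c_1\in(0,1)$ such that
\begin{equation}\label{eq:slow}
|v|_u\leq c_1\quad\text{implies}\quad|w|_u/2\leq|w|_{u+v}\leq2|w|_u\quad\text{for all }w.
\end{equation}
Let $E_u=\{u+v:|v|_u\leq c_1/5\}$. Choose a maximal set of points $u_i\in U$ whose ellipsoids $E_{u_i}$ are disjoint. It is finite because $\nabla^2\Phi$ is bounded. Put $A_i=(\eps^{-1}\nabla^2\Phi(u_i))^{1/2}\succeq\eps^{-1/2}I$ and $\phi_i=\langle y_{u_i},\cdot\rangle$. Then $|A_iv|=|v|_{u_i}$, so~\eqref{eq:growth} gives (c). For $u\in U$, the ellipsoid $E_u$ meets some $E_{u_i}$. Applying~\eqref{eq:slow} twice gives $|u-u_i|_{u_i}\leq c_1/5+4c_1/5\leq1$, which is (b).

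\runin{Counting.}
The map $\nabla\Phi$ is injective, and it is bounded by a constant on $[-2,2]^{d-1}$, which contains all the ellipsoids. We have $\vol(E_{u_i})=\Theta(1/\det A_i)$, and by~\eqref{eq:slow}, $\det\nabla^2\Phi=\Theta(\eps^{d-1}(\det A_i)^2)$ on $E_{u_i}$. Therefore
\[\sum_i\eps^{d-1}\det A_i=O\Big(\sum_i\vol\big(\nabla\Phi(E_{u_i})\big)\Big)=O(1).\]
All $d-1$ eigenvalues of $A_i$ are at least $\eps^{-1/2}$, so $\|A_i\|_{\op}\leq\eps^{(d-2)/2}\det A_i$. This gives (a). Since $\|A_i\|_{\op}\geq\eps^{-1/2}$, it also shows that there are $O(M)$ triples.
\end{proof}

\section{Conclusion and Outlook}\label{sec:end}

In the plane, $\Theta(n)$ Steiner points are necessary and sufficient in the worst case for optimal lightness, and they allow optimal sparsity as well. In every dimension, Theorems~\ref{thm:main} and~\ref{thm:lb} give tight bounds for all budgets between $n\eps^{(d-1)/2}$ and $n$.

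For $d\geq3$, we have not determined the trade-off for superlinear budgets. Lightness $O(\eps^{-d/2})$ requires $\Omega(n\eps^{-1/4})$ Steiner points by Theorem~\ref{thm:lb}, and $O(n\eps^{(1-d)/2})$ suffice by Theorem~\ref{thm:norm}. What is the right number? It would also be interesting to find the optimal bounds for individual norms, and to compute our spanners in near-linear time.

\end{document}
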